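\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\CCa}{\widehat{\CC}}
\newcommand{\co}{\colon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Teich}{\mathcal T}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\PMod}{PMod}
\newcommand{\ASF}{\overline{\SF}}

\theoremstyle{plain}
\numberwithin{equation}{section}
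\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{Rubber Bands and Rational Maps: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  D.~Thurston characterized hyperbolic critically finite rational maps
  among branched self-covers of the sphere: they are the ones for
  which some iterated preimage of an elastic spine maps to the spine
  with embedding energy less than one. We give a short proof. In one
  direction we use Koebe's distortion theorem. In the other we extend
  embedding energy to maps from a surface to a graph, and show that
  under pull-back it obeys a recursion $E_{k+1}\le\lambda E_k+B$ with
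  $\lambda<1$. Neither the theory of conformal embeddings nor
  W.~Thurston's obstruction theorem is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

The subject of this paper is D.~Thurston's positive criterion for a
branched self-cover of the sphere to be equivalent to a rational map
\cite{Thu16}. The existing proof passes through a theory of energy
minimizers for maps between graphs and a theory of conformal
embeddings between Riemann surfaces. We show that both can be
bypassed, by studying maps \emph{from a surface to a graph}.

\subsection{Detecting rational maps}
\label{sec:result}

A \emph{branched self-cover} $f\co(S^2,P)\to(S^2,P)$ is an
orientation-preserving branched covering of degree at least~$2$,
together with a finite set~$P$ that contains the critical values and
satisfies $f(P)\subset P$. \emph{Equivalence} of branched self-covers
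is generated by orientation-preserving conjugacy and by replacing $f$
with $f\circ a$, for $a$ a homeomorphism isotopic to the identity
relative to~$P$.

An \emph{elastic graph} is a finite connected graph with a positive
number $\alpha(e)$ on each edge~$e$. Derivatives and integrals are
computed by identifying $e$ with an interval of length $\alpha(e)$. A
Lipschitz map $\psi\co\Gamma'\to\Gamma$ between elastic graphs has a
\emph{filling function} and an \emph{embedding energy},
\begin{equation}\label{eq:emb}
  \Fill_\psi(y)\coloneqq\sum_{\psi(x)=y}\abs{\psi'(x)},
  \qquad
  \Emb(\psi)\coloneqq\esssup_{y\in\Gamma}\Fill_\psi(y).
\end{equation}
We write $\Emb[\psi]$ for the infimum over Lipschitz maps in the
homotopy class.

An \emph{elastic spine} for $S^2\setminus P$ is an elastic
graph~$\Gamma$ embedded in $S^2\setminus P$ as a deformation retract.
Its preimage $\Gamma_n\coloneqq f^{-n}(\Gamma)$ covers~$\Gamma$, and
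so is also an elastic graph. Including $\Gamma_n$ in $S^2\setminus P$
and then retracting gives a homotopy class $[\phi_n]$ of maps
$\Gamma_n\to\Gamma$.

\begin{theorem}[D.~Thurston]\label{thm:main}
  Let $f\co(S^2,P)\to(S^2,P)$ be a branched self-cover such that every
  cycle in~$P$ contains a branch point. The following are equivalent.
  \begin{enumerate}
  \item\label{it:rational} The map $f$ is equivalent to a rational map.
  \item\label{it:some} For some elastic spine and some $n>0$, there is
    a Lipschitz map $\psi\in[\phi_n]$ with $\Emb(\psi)<1$.
  \item\label{it:all} For every elastic spine there are constants $C$
    and $\theta<1$ such that $\Emb[\phi_n]\le C\theta^n$ for all~$n$.
    In particular $\Emb[\phi_n]<1$ for all large~$n$.
  \item\label{it:asf} For some (equivalently, every) elastic spine, the
    asymptotic stretch factor satisfies $\ASF[\phi]<1$.
  \end{enumerate}
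\end{theorem}

The equivalence of \eqref{it:rational} and~\eqref{it:some} is
\cite[Theorem~1]{Thu16}, and the other two conditions cover the
refinement given later in that paper. Stretch factors are defined in
Section~\ref{sec:sf} and play no role before then.

\subsection{Pushing forward Dirichlet energy}
\label{sec:overview}

The function $\Fill_\psi$ is the density of the push-forward to
$\Gamma$ of the measure $\abs{\psi'}^2\,dx$. Its $L^1$ norm is the
Dirichlet energy and its $L^\infty$ norm is the embedding energy. Each
half of the proof comes from this description.
\begin{itemize}
\item \emph{From rational maps to rubber bands.} Reparametrizing an
  edge of the target flattens the density on that edge. So it is
  enough to make the Dirichlet energy small. For a rational map, the
  Dirichlet energy of a fixed retraction restricted to $\Gamma_n$ is
  bounded by the area of a shrinking neighborhood of the Julia set.
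\item \emph{From rubber bands to rational maps.} For a map~$u$ from a
  conformal surface to~$\Gamma$, we can push forward
  $\abs{\nabla u}^2\,dA$ in the same way. Let the surface be the
  sphere with disks around~$P$ removed. Lift $u$ through~$f^n$,
  compose with~$\psi$, and fill in the missing part of the surface by
  a fixed map. If the density was at most~$E$, then for the pulled-back
  conformal structure it is at most $\Emb(\psi)\,E+B$, with $B$ fixed.
  The energy therefore stays bounded under iteration. This keeps the
  points of~$P$ apart, and so the iteration converges.
\end{itemize}

\subsection{History and prior work}
\label{sec:history}

The proof of Theorem~\ref{thm:main} was outlined in \cite{Thu16} and
completed in \cite{Thu20}, which is the only full proof known to us.
(That paper also allows unions of spheres; we keep to the setting of
\cite{Thu16}.) It combines
\begin{itemize}
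\item a criterion for rationality in terms of conformal
  self-embeddings, proved by quasi-conformal surgery;
\item the theorem of Kahn, Pilgrim, and D.~Thurston \cite{KPT22} that
  extremal length detects conformal embeddings, together with its
  version that is uniform over covers;
\item the identity $\Emb=\SF$ for graphs, which is the main theorem of
  \cite{Thu19};
\item a comparison of extremal length on a graph and on its
  thickenings; and
\item a theory of asymptotic stretch factors.
\end{itemize}
We use none of these. One could also deduce
\eqref{it:some}$\Rightarrow$\eqref{it:rational} from W.~Thurston's
theorem \cite{DH93}, since \eqref{it:some} rules out obstructions
\cite{Thu16}. But the hard part of that theorem is an a priori bound
on the pull-back iteration, and here we obtain such a bound directly.
Beyond classical complex analysis and surface topology, we quote only
the basic properties of Teichm\"uller space and the pull-back map
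listed in Section~\ref{sec:pullback}.

Several ideas are borrowed. The passage from bounded geometry to a
fixed point is the argument of W.~Thurston and Douady--Hubbard
\cite{DH93}; see \cite{BCT14} for the case of extra marked points. We
include it, as our hypothesis makes it short. Trapping disks with
collars on which the conformal structure stays fixed are used by
Zhang and Jiang \cite{ZJ08}. The principle that a bound on the energy
of a $\pi_1$-injective map prevents its domain from degenerating is
familiar from Schoen and Yau \cite{SY79}. The decay of area in
Section~\ref{sec:necessity} is a standard feature of hyperbolic maps.
Lemma~\ref{lem:flatten} is an elementary stand-in for the fact that
harmonic maps have constant filling function on each edge
\cite{Thu16}, and Lemma~\ref{lem:white} is due to White. What appears
to be new is the recursion of Proposition~\ref{prop:recursion}, and
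the observation that these pieces suffice.

\subsection{Organization}

Section~\ref{sec:setting} fixes a model for~$f$.
Section~\ref{sec:energy} treats the embedding energy of a single map,
from a graph and then from a surface. Section~\ref{sec:dynamics}
iterates, and Section~\ref{sec:rational} completes the proof.


\section{Setting}
\label{sec:setting}

From now on $f$ is as in Theorem~\ref{thm:main}.

\subsection{Graphs}

For an elastic graph~$\Gamma$, let $\alpha(\Gamma)$ be the sum of the
$\alpha(e)$, and let $m$ be the smallest of them. For a Lipschitz map
$\phi\co\Gamma'\to\Gamma$ and a Borel function $w\ge0$ on~$\Gamma$,
change of variables gives
\begin{equation}\label{eq:cov}
  \int_{\Gamma'}(w\circ\phi)\,\abs{\phi'}^2\,dx
    =\int_\Gamma w\,\Fill_\phi\,dy.
\end{equation}
For $w=1$ this quantity is the \emph{Dirichlet energy} $\Dir(\phi)$.

Up to isometry of $\Gamma_n$, the class $[\phi_n]$ is unchanged by an
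isotopy of the spine, or by an equivalence of~$f$ (carrying the spine
along under conjugacy). This follows by lifting isotopies. For
instance, if $a$ is isotopic to the identity relative to~$P$, then
$(f\circ a)^n=f^n\circ a_n$ with $a_n$ of the same kind, and $a_n$
identifies the two versions of~$\Gamma_n$.

\subsection{Surfaces}
\label{sec:model}

Identify $S^2$ with the Riemann sphere~$\CCa$. Pulling back the
complex structure by~$f$ and uniformizing, we can write $f=R\circ h$
with $R$ rational and $h$ an orientation-preserving homeomorphism.
After an isotopy relative to~$P$, we may assume that $h$ is a
diffeomorphism that is conformal near~$P$. Then $f$ is smooth, has
bounded dilatation, and is holomorphic near~$P$. When $f$ is
equivalent to a rational map, we may use that map as our model.

\begin{lemma}\label{lem:disks}
  There are arbitrarily small round open disks centered at the points
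  of~$P$ whose union~$D$ satisfies $f(\overline D)\subset D$.
\end{lemma}

\begin{proof}
  For $p\in P$, let $j(p)\ge0$ be the least integer such that
  $f^{j(p)}(p)$ is a branch point. Choose $M$ larger than the
  spherical derivative of~$f$ at each point of~$P$, and give the disk
  at~$p$ spherical radius $\epsilon M^{-j(p)}$. Either the derivative
  at~$p$ vanishes, or $j(f(p))=j(p)-1$. In both cases, for small
  $\epsilon$ the closed disk at~$p$ maps into the open disk at~$f(p)$.
\end{proof}

Given a spine~$\Gamma$, take the disks so small that their closures
are disjoint from each other and from~$\Gamma$, and that $f$ is
holomorphic on~$D$. Set
\[
  N\coloneqq S^2\setminus D,\qquad N_n\coloneqq f^{-n}(N).
\]
Then $N\supset N_1\supset N_2\supset\cdots$ and $N_1\subset\Int N$.
Each $f^n\co N_n\to N$ is a smooth covering of compact surfaces with
boundary. Each component of $f^{-n}(D)$ is a disk containing just one
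point of $f^{-n}(P)$, and hence at most one point of~$P$.

A map from a compact surface to a graph is \emph{PL} if, for some
smooth triangulation, it sends each triangle affinely into an edge.
Such maps are Lipschitz. A continuous map whose boundary values are PL
is homotopic, relative to the boundary, to a PL map: extend the
triangulation of the boundary and apply relative simplicial
approximation \cite{Mun66,Zee64}. Fix a PL map
\[
  r\co N\to\Gamma
\]
that is homotopic in $S^2\setminus P$ to the inclusion of~$N$. Its
restriction to $\Gamma_n\subset N$ represents~$[\phi_n]$.


\section{Embedding energy}
\label{sec:energy}

\subsection{Maps from graphs}

Only the average of the filling function over each edge matters.

\begin{lemma}\label{lem:flatten}
  Let $\phi\co\Gamma'\to\Gamma$ be Lipschitz, and suppose that the
  mean of $\Fill_\phi$ over every edge of~$\Gamma$ is less
  than~$\lambda$. Then there is a piecewise-linear $\psi\in[\phi]$
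  with $\Emb(\psi)<\lambda$. In particular,
  \begin{equation}\label{eq:emb-dir}
    \Emb[\phi]\le\Dir(\phi)/m.
  \end{equation}
\end{lemma}

\begin{proof}
  Cut the edges of~$\Gamma$ into open segments at the images of the
  vertices of~$\Gamma'$. Each component~$I$ of the preimage of a
  segment~$s$ is an open interval, which either crosses~$s$ or returns
  to the end where it started. Only finitely many cross, since $\phi$
  is Lipschitz. Make $\phi$ affine on the crossing intervals and
  constant on the others. The resulting map $\phi^\circ\in[\phi]$ is
  piecewise linear. Its filling function~$F$ is constant on each~$s$,
  and by Cauchy--Schwarz and~\eqref{eq:cov},
  \[
    \int_sF\,dy=\sum_{I\text{ crossing }s}\frac{\abs s^2}{\abs I}
      \le\sum_{I\text{ crossing }s}\int_I\abs{\phi'}^2\,dx
      \le\int_s\Fill_\phi\,dy.
  \]
  So for small $\epsilon>0$, the mean of $F+\epsilon$ over each
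  edge~$e$ is less than~$\lambda$. The harmonic mean~$c_e$ of
  $F+\epsilon$ over~$e$ is then also less than~$\lambda$.

  Let $\eta$ be the homeomorphism of~$\Gamma$ that fixes the vertices
  and has derivative $c_e/(F+\epsilon)$ on the edge~$e$. (By the
  choice of~$c_e$, this derivative has integral $\alpha(e)$.) Set
  $\psi=\eta\circ\phi^\circ$. For almost every $y\in e$ we have
  $\Fill_\psi(\eta(y))=\eta'(y)F(y)\le c_e<\lambda$.
\end{proof}

\subsection{Maps from surfaces}

Let $X$ be a compact smooth surface with boundary. Our conformal
structures~$\omega$ on~$X$ will be smooth away from a finite set, and
will have bounded dilatation relative to a smooth structure. For a
Lipschitz map $u\co X\to\Gamma$, let $\abs{\nabla u}$ be the pointwise
Lipschitz constant with respect to a Riemannian metric in the
class~$\omega$. The length element $\abs{\nabla u}\,ds$ and the
measure $\abs{\nabla u}^2\,dA$ depend only on~$\omega$.

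\begin{definition}\label{def:emb-surface}
  The \emph{embedding energy} $\Emb_\omega(u)\in[0,\infty]$ is the
  infimum of the constants $E>0$ such that, for all Borel functions
  $w\ge0$ on~$\Gamma$,
  \[
    \int_X(w\circ u)\,\abs{\nabla u}^2\,dA\le E\int_\Gamma w\,dy.
  \]
\end{definition}

By~\eqref{eq:cov}, the same definition for a map between graphs gives
back~\eqref{eq:emb}.

\begin{lemma}\label{lem:properties}
  Let $u\co X\to\Gamma$ be Lipschitz.
  \begin{enumerate}
  \item[(a)] If $u$ is PL, then $\Emb_\omega(u)<\infty$.
  \item[(b)] If $\psi$ is a piecewise-linear map from $\Gamma$ to an
    elastic graph, and $\Emb_\omega(u)<\infty$, then
    $\Emb_\omega(\psi\circ u)\le\Emb(\psi)\Emb_\omega(u)$.
  \item[(c)] Let $g\co\wt X\to X$ be a smooth finite covering and
    $\pi\co\wt\Gamma\to\Gamma$ a locally isometric finite covering. If
    a continuous map $\wt u\co\wt X\to\wt\Gamma$ satisfies
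    $\pi\circ\wt u=u\circ g$ and is injective on each fiber of~$g$,
    then $\Emb_{g^*\omega}(\wt u)\le\Emb_\omega(u)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) For an affine function on a Euclidean triangle, the energy is
  finite by Fubini's theorem. Changing the conformal structure by
  bounded dilatation changes $\abs{\nabla u}^2\,dA$ by a bounded
  factor.

  (b) We have
  $\abs{\nabla(\psi\circ u)}\le(\abs{\psi'}\circ u)\abs{\nabla u}$,
  where at the break points $\abs{\psi'}$ means the largest adjacent
  slope. Given~$w$, apply Definition~\ref{def:emb-surface} for~$u$ to
  the function $(w\circ\psi)\abs{\psi'}^2$, and then
  use~\eqref{eq:cov}.

  (c) Given $\wt w\ge0$ on~$\wt\Gamma$, set
  $w(y)=\sum_{\pi(x)=y}\wt w(x)$. The map~$g$ is conformal from
  $g^*\omega$ to~$\omega$, and $\wt u$ injects each fiber $g^{-1}(z)$
  into $\pi^{-1}(u(z))$. Hence
  \[
    \int_{\wt X}(\wt w\circ\wt u)\,\abs{\nabla\wt u}^2\,dA
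      \le\int_X(w\circ u)\,\abs{\nabla u}^2\,dA.
  \]
  Since $\int_\Gamma w=\int_{\wt\Gamma}\wt w$, the claim follows.
\end{proof}


\section{Dynamics}
\label{sec:dynamics}

\subsection{Iterating a rational map}
\label{sec:necessity}

\begin{proposition}\label{prop:necessity}
  If $f$ is rational, then for every elastic spine there are $C$ and
  $\theta<1$ with $\Emb[\phi_n]\le C\theta^n$ for all~$n$.
\end{proposition}

\begin{proof}
  Conjugate so that $\infty\in P$, and isotope $\Gamma$ so that its
  edges are polygonal and traversed at constant speed. Choose $N$
  and~$r$ as in Section~\ref{sec:model}; now $N$ is a compact
  connected subset of $\CC\setminus P$. Consider
  \[
    S_n(y)\coloneqq\sum_{f^n(x)=y}\abs{(f^n)'(x)}^{-2}.
  \]
  Cover $N$ by finitely many disks whose concentric doubles lie in
  $\CC\setminus P$. On each doubled disk, all inverse branches
  of~$f^n$ are univalent maps to~$\CC$. By Koebe's distortion theorem,
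  $S_n$ varies by at most a universal factor on each of the original
  disks. Since $N$ is connected,
  \[
    \max_NS_n\le C_1\min_NS_n
  \]
  with $C_1$ independent of~$n$.

  Let $a_n$ be the Euclidean area of~$N_n$, so $a_n=\int_NS_n\,dA$.
  With $c=\Area(N\setminus N_1)/C_1>0$,
  \[
    a_n-a_{n+1}=\int_{N\setminus N_1}S_n\,dA
      \ge c\max_NS_n\ge c\,a_n/a_0.
  \]
  Thus $a_n\le a_0\theta^n$ for $\theta=1-c/a_0<1$, and
  $\max_NS_n\le a_0\theta^n/c$.

  The inclusion $\Gamma\to\CC$ and the map~$r$ are Lipschitz. So the
  derivative of $r|_{\Gamma_n}$ at~$x$, computed with elastic lengths,
  is at most $C_2\abs{(f^n)'(x)}^{-1}$. Therefore
  \[
    \Dir(r|_{\Gamma_n})\le C_2^2\int_\Gamma S_n\,dy
      \le C_2^2\,\alpha(\Gamma)\,a_0\theta^n/c,
  \]
  and we conclude by~\eqref{eq:emb-dir}.
\end{proof}

\subsection{Iterating a loosening map}
\label{sec:recursion}

For the rest of Section~\ref{sec:dynamics}, assume
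condition~\eqref{it:some} of Theorem~\ref{thm:main}. By
Lemma~\ref{lem:flatten}, there is a piecewise-linear
$\psi\in[\phi_n]$ with $\lambda\coloneqq\Emb(\psi)<1$. Take $f$, $D$,
$N$, and~$r$ as in Section~\ref{sec:model}, and set
\[
  g\coloneqq f^n,\qquad U\coloneqq g^{-1}(D)=S^2\setminus N_n,
  \qquad\omega_k\coloneqq(g^k)^*\omega_0,
\]
where $\omega_0$ is the standard structure on~$\CCa$. Since $g$ maps
$D$ holomorphically into itself, $\omega_k=\omega_0$ on~$D$ for
every~$k$. Pulling back once more,
\begin{equation}\label{eq:frozen}
  \omega_k=\omega_1\quad\text{on $U$, for all $k\ge1$.}
\end{equation}

\begin{proposition}\label{prop:recursion}
  There are Lipschitz maps $u_k\co N\to\Gamma$, all homotopic to~$r$,
  such that $\sup_k\Emb_{\omega_k}(u_k)<\infty$.
\end{proposition}

\begin{proof}
  We first choose a map with which to fill in
  $W\coloneqq N\setminus\Int N_n$. Take a homotopy in $S^2\setminus P$
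  from the inclusion of~$N$ to~$r$, and lift it through~$g$ starting
  at the inclusion of~$N_n$. It ends at a lift
  $\wt r\co N_n\to\Gamma_n$ of~$r$. The maps $\psi\circ\wt r$ and
  $r|_{N_n}$ are both homotopic in $S^2\setminus P$ to the inclusion
  of~$N_n$, so they are homotopic as maps to~$\Gamma$. Since $N_n$ is
  disjoint from~$\partial N$, homotopy extension gives a map
  $v\co N\to\Gamma$ that equals $\psi\circ\wt r$ on~$N_n$ and is
  homotopic to~$r$ relative to~$\partial N$. The values of~$v$
  on~$\partial W$ are PL, so we may take $v|_W$ to be PL. By
  Lemma~\ref{lem:properties}(a),
  \[
    B\coloneqq\Emb_{\omega_1}(v|_W)<\infty.
  \]

  We now define Lipschitz maps $u_k$, each homotopic to~$r$ relative
  to~$\partial N$, starting with $u_0=r$. Given~$u_k$, lift such a
  homotopy from $r$ to~$u_k$, starting at~$\wt r$. This gives a lift
  $\wt u_k\co N_n\to\Gamma_n$ of~$u_k$ that is homotopic to~$\wt r$
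  relative to~$\partial N_n$. By uniqueness of path lifting, $\wt r$
  and~$\wt u_k$ are injective on each fiber of~$g$. Set
  \[
    u_{k+1}\coloneqq
    \begin{cases}
      \psi\circ\wt u_k&\text{on }N_n,\\
      v&\text{on }W.
    \end{cases}
  \]
  The two formulas agree on~$\partial N_n$. So $u_{k+1}$ is Lipschitz,
  and it is homotopic relative to~$\partial N$ to~$v$, hence to~$r$.

  Let $E_k=\Emb_{\omega_k}(u_k)$; then $E_0$ is finite by
  Lemma~\ref{lem:properties}(a). With respect to
  $\omega_{k+1}=g^*\omega_k$, the restriction of $u_{k+1}$ to~$N_n$
  has embedding energy at most $\lambda E_k$, by
  Lemma~\ref{lem:properties}(b) and~(c). Its restriction to~$W$ has
  embedding energy~$B$, by~\eqref{eq:frozen}. Adding, we get
  \begin{equation}\label{eq:recursion}
    E_{k+1}\le\lambda E_k+B,
  \end{equation}
  so $E_k\le E_0+B/(1-\lambda)$ for all~$k$.
\end{proof}

\subsection{Bounded geometry}

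Suppose $\abs P\ge4$, and choose three points of~$P$. Let
$h_k\co(S^2,\omega_k)\to\CCa$ be the conformal isomorphism that sends
them to $0$, $1$, and~$\infty$. It is a diffeomorphism away from the
finite set $g^{-k}(P)$.

\begin{proposition}\label{prop:bounded}
  The spherical distances between distinct points of $h_k(P)$ are
  bounded below, independently of~$k$.
\end{proposition}

\begin{proof}
  Fix a smooth function $\chi$ on~$S^2$ that equals~$1$
  on~$\overline D$ and has compact support in~$U$. For $k\ge1$,
  consider the $\omega_k$-conformal pseudo-metric
  \[
    \rho_k\coloneqq\bigl(\abs{\nabla u_k}+\abs{\nabla\chi}\bigr)\,ds,
  \]
  where the first term is taken to be zero outside~$N$. We have
  $\int_N\abs{\nabla u_k}^2\,dA\le\alpha(\Gamma)\Emb_{\omega_k}(u_k)$,
  and $\int\abs{\nabla\chi}^2\,dA$ is finite and independent of~$k$
  by~\eqref{eq:frozen}. So the area of~$\rho_k$ is at most some
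  constant~$A$.

  Let $\gamma$ be a smooth Jordan curve avoiding $g^{-k}(P)$, with at
  least two points of~$P$ on each side. We claim that its
  $\rho_k$-length is at least $c\coloneqq\min(m,1)$. If
  $\gamma\subset N$, then $u_k\circ\gamma$ is an essential loop
  in~$\Gamma$, so has length at least~$m$. Otherwise $\gamma$
  meets~$D$. It cannot lie in~$U$, whose components are disks
  containing at most one point of~$P$. So $\chi$ takes both values $1$
  and~$0$ on~$\gamma$, and the claim again follows.

  Now suppose that, along a subsequence, $h_k(p)$ and $h_k(p')$ have
  the same limit for some $p\ne p'$. Rotate the sphere to put the
  limit at the origin. Two of the three normalized points then lie
  outside some fixed disk $\abs z\le b$. Given $0<a<b$, choose $k$
  with $h_k(p)$ and $h_k(p')$ in $\abs z<a$. The claim applies to all
  but finitely many of the circles $\abs z=t$ with $a<t<b$. Writing
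  $\rho_k=\rho\,\abs{dz}$ and using Cauchy--Schwarz, we get
  \[
    \frac{c^2}{t}\le2\pi\int_{\abs z=t}\rho^2\,\abs{dz},
    \qquad\text{and so}\qquad
    c^2\log(b/a)\le2\pi A.
  \]
  This is false for small~$a$.
\end{proof}


\section{Rational maps}
\label{sec:rational}

\subsection{The pull-back map}
\label{sec:pullback}

Let $\abs P\ge4$. The Teichm\"uller space~$\Teich$ consists of the
orientation-preserving homeomorphisms $h\co S^2\to\CCa$, up to isotopy
relative to~$P$ and post-composition with M\"obius maps. We use the
following foundational facts \cite{DH93,BCT14,Hub06}.
\begin{itemize}
\item The space $\Teich$ is a connected complex manifold. Its
  cotangent space at~$[h]$ is the space $Q(h(P))$ of meromorphic
  quadratic differentials whose poles are simple and lie in~$h(P)$.
  The Teichm\"uller metric is the path metric of the continuous norm
  dual to $\norm q=\int\abs q$. Closed bounded sets are compact.
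\item The group $\PMod$ of mapping classes fixing~$P$ pointwise acts
  on~$\Teich$ by isometries. The quotient is \emph{moduli space}, the
  space of injections $P\to\CCa$ up to M\"obius maps.
\item A branched self-cover $F$ of $(S^2,P)$ defines a holomorphic map
  $\sigma_F\co\Teich\to\Teich$, with $\sigma_F[h]=[h']$ when
  $R=h\circ F\circ(h')^{-1}$ is rational. The transpose of
  $D\sigma_F$ at~$[h]$ is the push-forward
  $R_*\co Q(h'(P))\to Q(h(P))$, given locally by
  $R_*q=\sum_is_i^*q$, with the sum over the inverse branches~$s_i$
  of~$R$.
\item We have $\sigma_{F^j}=(\sigma_F)^j$, and $F$ is equivalent to a
  rational map iff $\sigma_F$ has a fixed point.
\end{itemize}
The next two statements are adapted from \cite{DH93}. Set
$F\coloneqq f^{\abs P}$. Every orbit in~$P$ meets a branch point
of~$f$ in fewer than $\abs P$ steps, so \emph{every point of~$P$ is a
branch point of~$F$}.

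\begin{lemma}\label{lem:contract}
  At every point of~$\Teich$, we have $\norm{D\sigma_f}\le1$ and
  $\norm{D\sigma_F}<1$.
\end{lemma}

\begin{proof}
  For any $R$ as above, the triangle inequality gives
  $\norm{R_*q}\le\norm q$. Suppose that $R$ comes from~$F$ and that
  equality holds for some $q\ne0$. Then the local meromorphic function
  $s_1^*q/R_*q$ is real, hence constant. By analytic continuation, $q$
  is a constant multiple of $R^*R_*q$. A differential with at most a
  simple pole pulls back to a holomorphic one at a critical point, and
  every point of $h'(P)$ is critical for~$R$. So $q$ has no poles, and
  thus $q=0$, a contradiction. As $Q(h'(P))$ is finite-dimensional,
  $\norm{R_*}<1$.
\end{proof}

\begin{proposition}\label{prop:fixed}
  Let $\tau_j=\sigma_f^j(\tau_0)$ be an orbit. If, for some $n\ge1$,
  the points $\tau_{nk}$ ($k\ge0$) project into a compact subset of
  moduli space, then $\sigma_f$ has a fixed point.
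\end{proposition}

\begin{proof}
  Consider the branched self-covers of $(S^2,P)$ of the same degree
  as~$F$, up to pre-composition with homeomorphisms fixing~$P$
  pointwise. There are finitely many classes, since there are finitely
  many monodromies and finitely many ways to place~$P$ in the preimage
  of~$P$. The group $\PMod$ permutes these classes by
  post-composition, so the stabilizer~$H$ of the class of~$F$ has
  finite index. For $a\in H$ we have $a\circ F=F\circ b$ with $b$
  fixing~$P$. Then $[h]$ and $[h\circ a]$ give the same rational
  map~$R$ and the same marked sets. So the continuous function
  $\norm{D\sigma_F}$ is $H$-invariant.

  Join $\tau_0$ to~$\tau_1$ by a smooth path~$\gamma_0$ of length~$L$,
  and let $\gamma_j=\sigma_f^j(\gamma_0)$. By
  Lemma~\ref{lem:contract}, each $\gamma_j$ has length at most~$L$,
  and so lies within distance~$nL$ of some~$\tau_{nk}$. Since $H$ has
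  finite index, the $\tau_{nk}$ lie in the $H$-orbit of a compact set.
  Hence all the $\gamma_j$ lie in the $H$-orbit of a larger compact
  set, on which $\norm{D\sigma_F}\le\kappa$ for some $\kappa<1$. Thus
  the length of $\gamma_{j+\abs P}$ is at most $\kappa$ times that
  of~$\gamma_j$. The lengths are summable, so the $\tau_j$ converge,
  and their limit is fixed.
\end{proof}

\subsection{Characterizing rational maps using graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}, conditions
  \eqref{it:rational}--\eqref{it:all}]
  Proposition~\ref{prop:necessity} shows that \eqref{it:rational}
  implies~\eqref{it:all}, which clearly implies~\eqref{it:some}.

  Assume~\eqref{it:some}. If $\abs P\le3$, then in the factorization
  $f=R\circ h$ we can adjust $R$ and~$h$ by a M\"obius map so that $h$
  fixes~$P$ pointwise. Then $h$ is isotopic to the identity relative
  to~$P$, and $f$ is equivalent to~$R$. If $\abs P\ge4$, then
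  $\sigma_f^{nk}[\id]=[h_k]$, and by Proposition~\ref{prop:bounded}
  these points project into a compact subset of moduli space. By
  Proposition~\ref{prop:fixed}, $\sigma_f$ has a fixed point. This
  proves~\eqref{it:rational}.
\end{proof}

\subsection{Comparison to stretch factors}
\label{sec:sf}

It remains to add condition~\eqref{it:asf}. A \emph{curve}~$C$ on an
elastic graph is a finite union of loops. Let $n_C(e)$ be the number
of times that a representative without backtracking crosses the
edge~$e$. Following \cite{Thu16}, set
\begin{align*}
  \ell[C]&\coloneqq\sum_e\alpha(e)\,n_C(e),&
  \EL[C]&\coloneqq\sum_e\alpha(e)\,n_C(e)^2,\\
  \SF[\phi]&\coloneqq\sup_{\EL[C]\ne0}\frac{\EL[\phi_*C]}{\EL[C]},&
  \ASF[\phi]&\coloneqq\limsup_{n\to\infty}\SF[\phi_n]^{1/n}.
\end{align*}
(The last is in fact a limit, but we do not need this.) In place of
the identity $\SF=\Emb$ of \cite{Thu19}, a comparison up to a constant
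is enough. It rests on the following lemma, whose usual proof we
recall \cite{FM11,Bes11}.

\begin{lemma}[White]\label{lem:white}
  Let $\phi$ be a map between finite metric graphs that does not
  increase the minimal length of any homotopy class of loops. Then
  $[\phi]$ contains a $1$-Lipschitz map.
\end{lemma}

\begin{proof}
  By Arzel\`a--Ascoli, the least Lipschitz constant~$L$ in $[\phi]$ is
  attained. We may assume $L>0$. Among minimizers that have constant
  speed and no backtracking on each edge, choose $\psi$ with the
  fewest \emph{tense} edges, those of speed~$L$. At an endpoint~$v$ of
  a tense edge, the images of the tense edges cannot all leave
  $\psi(v)$ in one direction. Otherwise a small move of $\psi(v)$ in
  that direction would slow them down without making any other edge
  tense. So a path of tense edges can always be continued without its
  image backtracking. Eventually a directed edge repeats, giving a
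  loop whose minimal length is multiplied by~$L$. Thus $L\le1$.
\end{proof}

\begin{proposition}\label{prop:sf}
  For any map $\phi\co\Gamma'\to\Gamma$ of elastic graphs,
  \[
    \SF[\phi]\le\Emb[\phi]\le\frac{\alpha(\Gamma)}{m}\,\SF[\phi].
  \]
\end{proposition}

\begin{proof}
  Let $\psi\in[\phi]$ be piecewise linear and let $C$ be a curve
  on~$\Gamma'$. For all but finitely many $y\in\Gamma$,
  Cauchy--Schwarz gives
  \[
    n_{\phi_*C}(y)^2\le\Bigl(\sum_{\psi(x)=y}n_C(x)\Bigr)^2
      \le\Fill_\psi(y)\sum_{\psi(x)=y}\frac{n_C(x)^2}{\abs{\psi'(x)}}.
  \]
  Integrating, $\EL[\phi_*C]\le\Emb(\psi)\EL[C]$. With
  Lemma~\ref{lem:flatten}, this gives the first inequality.

  For the second, let $V$ be the space of real functions on the edges
  of~$\Gamma'$, with inner product
  $\langle\rho,\nu\rangle=\sum_e\alpha(e)\rho(e)\nu(e)$. Put
  $\beta^2=\alpha(\Gamma)\SF[\phi]$. For every curve~$C$,
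  \[
    \ell[\phi_*C]^2\le\alpha(\Gamma)\EL[\phi_*C]\le\beta^2\norm{n_C}^2.
  \]
  The pairs $(n_C,\ell[\phi_*C])\in V\times\RR$ add under union of
  curves. So the convex cone they generate is disjoint from the open
  convex cone $\{(\nu,t)\mid t>\beta\norm\nu\}$. A separating
  hyperplane has the form $t=\langle\rho,\nu\rangle$, where
  \[
    \norm\rho\le\beta\qquad\text{and}\qquad
    \ell[\phi_*C]\le\langle\rho,n_C\rangle\text{ for all }C.
  \]
  Let $\rho_\epsilon=\abs\rho+\epsilon$, and apply
  Lemma~\ref{lem:white} with each edge~$e$ of~$\Gamma'$ given length
  $\rho_\epsilon(e)\alpha(e)$. We obtain $\psi\in[\phi]$ with
  $\abs{\psi'}\le\rho_\epsilon$ in the original lengths, and so
  $\Dir(\psi)\le\norm{\rho_\epsilon}^2$. Applying~\eqref{eq:emb-dir}
  and letting $\epsilon\to0$ gives $\Emb[\phi]\le\beta^2/m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, condition~\eqref{it:asf}]
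  The constant in Proposition~\ref{prop:sf} depends only on the
  target, so it is the same for all the~$\phi_n$. Thus \eqref{it:all}
  implies $\ASF[\phi]<1$ for every elastic spine. Conversely, if
  $\ASF[\phi]<1$ for one elastic spine, then $\Emb[\phi_n]\to0$, which
  gives~\eqref{it:some}.
\end{proof}

\subsection{Extensions and questions}

The hypothesis on cycles was used to find the trapping disks
(Lemma~\ref{lem:disks}) and to get strict contraction
(Lemma~\ref{lem:contract}). When only some cycles contain branch
points, the criterion has to be restated using graphs with orbifold
points \cite{Thu16,Thu20}.

\begin{question}
  Does the recursion~\eqref{eq:recursion} hold in that setting, with
  disks removed only around the points of~$P$ that land in a cycle
  containing a branch point?
\end{question}

\begin{thebibliography}{KPT22}

\bibitem[Bes11]{Bes11}
M.~Bestvina, \emph{A Bers-like proof of the existence of train tracks
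for free group automorphisms}, Fund. Math. \textbf{214} (2011), 1--12.

\bibitem[BCT14]{BCT14}
X.~Buff, G.~Cui, and Tan Lei, \emph{Teichm\"uller spaces and
holomorphic dynamics}, Handbook of Teichm\"uller theory, Vol.~IV, Eur.
Math. Soc., Z\"urich, 2014, pp.~717--756.

\bibitem[DH93]{DH93}
A.~Douady and J.~H. Hubbard, \emph{A proof of Thurston's topological
characterization of rational functions}, Acta Math. \textbf{171}
(1993), 263--297.

\bibitem[FM11]{FM11}
S.~Francaviglia and A.~Martino, \emph{Metric properties of Outer
Space}, Publ. Mat. \textbf{55} (2011), 433--473.

\bibitem[Hub06]{Hub06}
J.~H. Hubbard, \emph{Teichm\"uller theory and applications to
geometry, topology, and dynamics}, Vol.~1, Matrix Editions, 2006.

\bibitem[KPT22]{KPT22}
J.~Kahn, K.~M. Pilgrim, and D.~P. Thurston, \emph{Conformal surface
embeddings and extremal length}, Groups Geom. Dyn. \textbf{16} (2022),
arXiv:1507.05294.

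\bibitem[Mun66]{Mun66}
J.~R. Munkres, \emph{Elementary differential topology}, revised ed.,
Ann. of Math. Stud., vol.~54, Princeton Univ. Press, 1966.

\bibitem[SY79]{SY79}
R.~Schoen and S.-T. Yau, \emph{Existence of incompressible minimal
surfaces and the topology of three dimensional manifolds with
non-negative scalar curvature}, Ann. of Math. (2) \textbf{110} (1979),
127--142.

\bibitem[Thu16]{Thu16}
D.~P. Thurston, \emph{From rubber bands to rational maps: A research
report}, Res. Math. Sci. \textbf{3} (2016), arXiv:1502.02561.

\bibitem[Thu19]{Thu19}
D.~P. Thurston, \emph{Elastic graphs}, Forum Math. Sigma \textbf{7}
(2019), arXiv:1607.00340.

\bibitem[Thu20]{Thu20}
D.~P. Thurston, \emph{A positive characterization of rational maps},
Ann. of Math. (2) \textbf{192} (2020), 1--46, arXiv:1612.04424.

\bibitem[Zee64]{Zee64}
E.~C. Zeeman, \emph{Relative simplicial approximation}, Proc.
Cambridge Philos. Soc. \textbf{60} (1964), 39--43.

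\bibitem[ZJ08]{ZJ08}
G.~Zhang and Y.~Jiang, \emph{Thurston type theorem for sub-hyperbolic
rational maps}, 2008, arXiv:0811.3042.

\end{thebibliography}

\end{document}
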